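# GIKN measures are generic in Lyapunov level sets: a short proof of the Crispim–Díaz theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crispim and Díaz proved that aperiodic GIKN measures are dense among the ergodic measures with a prescribed center Lyapunov exponent. Their two settings are isolated partially hyperbolic homoclinic classes of $C^1$-generic diffeomorphisms, and blender-minimal diffeomorphisms. We give a short proof of both theorems and improve "dense" to "residual". The key point is that good approximation of a given periodic orbit follows from a weak\*-open condition on measures. Baire's theorem then replaces the inductive construction of periodic orbits.

## 1. Introduction

### 1.1 Definitions

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. Write $\mathcal M$ for the space of invariant probability measures, with the weak\* topology. Write $\mathcal P\subset\mathcal M$ for the set of measures $\mu_O$ equidistributed on periodic orbits $O$.

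We use the standard definition of GIKN measures, due to [GIKN] and [BDG]. A periodic orbit $Q$ is an *$(\varepsilon,\rho)$-good approximation* of a periodic orbit $O$ if there are a subset $\Delta\subset Q$ with $|\Delta|\ge\rho|Q|$ and a map $\psi:\Delta\to O$, all of whose fibers have the same cardinality, such that
$$d\big(f^iy,f^i\psi(y)\big)<\varepsilon\qquad\text{for all }y\in\Delta,\ 0\le i<|O|.$$
A sequence $(O_k)$ of periodic orbits with increasing periods is *GIKN* if each $O_{k+1}$ is an $(\varepsilon_k,\rho_k)$-good approximation of $O_k$, where $\sum\varepsilon_k<\infty$ and $\prod\rho_k>0$. A *GIKN measure* is the limit of the measures $\mu_{O_k}$ along such a sequence.

This is the notion adopted in [CD], and it is spelled out in this form in [DYZ, §3.1] and [DGWY, §2.3]. Definition 2.2 of [CD] does not distinguish $\Delta$ from the set of all shadowing points. We read it as in those sources, so surplus shadowing points may be left out of $\Delta$. The proofs in [CD] do the same, since they only bound the number of shadowing points from below.

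Now let $M$ be a closed manifold and $f\in\mathrm{Diff}^1(M)$. We call a compact invariant set $\Lambda$ *partially hyperbolic* if it has a dominated splitting $E^{ss}\oplus E^c\oplus E^{uu}$ into nontrivial bundles, with $E^{ss}$ uniformly contracted, $E^{uu}$ uniformly expanded, and $\dim E^c=1$. The *center exponent* of an invariant measure $m$ on $\Lambda$ is
$$\chi(m)=\int\varphi\,dm,\qquad \varphi(x)=\log\|Df|_{E^c(x)}\|.$$
The function $\varphi$ is continuous.

Let $\mathcal M^\alpha_{\rm erg}(f,\Lambda)$ be the set of ergodic measures on $\Lambda$ with $\chi=\alpha$, and let $\mathcal M^\alpha_{\rm aGIKN}(f,\Lambda)$ be its subset of aperiodic GIKN measures. Let $I(f,\Lambda)=(\alpha_{\inf},\alpha_{\sup})$ be the open interval between the infimum and the supremum of $\chi$ over the ergodic measures on $\Lambda$.

A set is *isolated* if it is the maximal invariant set of one of its neighborhoods. The class $\mathbf{MB}^1(M)$ consists of the diffeomorphisms for which $M$ is partially hyperbolic, both strong foliations are minimal, and there exist both a stable and an unstable blender-horseshoe.

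### 1.2 Previous results

Crispim and Díaz [CD] proved that $\mathcal M^\alpha_{\rm aGIKN}(g,\Lambda)$ is dense in $\mathcal M^\alpha_{\rm erg}(g,\Lambda)$ for every $\alpha\in I(g,\Lambda)$ in two cases:

1. $\Lambda=H(p_g)$ and $g$ is a generic diffeomorphism near a generic $f$, where the homoclinic class $H(p_f)$ is partially hyperbolic, is robustly isolated, and contains saddles of different indices.
2. $\Lambda=M$ and $g\in\mathbf{MB}^1(M)$.

They construct GIKN sequences orbit by orbit, using flip-flop configurations and shadowing, with estimates on exponents and Wasserstein distances at each step. The cases $\alpha=0$ and $\alpha\ne0$ need separate constructions. In case 1 they also use Theorem 1 below, and they must first create blenders by means of the connecting lemma and the stabilization of heterodimensional cycles.

Díaz, Gelfert, Wang and Yang [DGWY] later proved a density theorem for generic isolated homoclinic classes in which the whole Lyapunov vector is prescribed in the interior of the spectrum. They need no partial hyperbolicity, and they also use the inductive GIKN method. We do not reprove their theorem.

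For systems with dense periodic measures, Motonaga and Shinoda [MS, §2.1] showed that convex combinations of periodic measures are dense in interior level sets. Using upper semicontinuity of entropy, they deduced that zero entropy is generic there. Those statements give neither ergodicity nor the GIKN property.

### 1.3 Results

**Theorem A.** *There is a residual set $\mathcal R\subset\mathrm{Diff}^1(M)$ with the following property. Let $g\in\mathcal R$, let $H$ be an isolated partially hyperbolic homoclinic class of $g$, and let $\alpha\in I(g,H)$. Then $\mathcal M^\alpha_{\rm aGIKN}(g,H)$ is residual in the compact set of all invariant measures on $H$ with $\chi=\alpha$. In particular, it is dense in $\mathcal M^\alpha_{\rm erg}(g,H)$.*

**Theorem B.** *Let $f\in\mathbf{MB}^1(M)$ and $\alpha\in I(f,M)$. Then the compact set $\{m\in\overline{\mathcal P}:\chi(m)=\alpha\}$ contains $\mathcal M^\alpha_{\rm erg}(f,M)$, and $\mathcal M^\alpha_{\rm aGIKN}(f,M)$ is residual in it. In particular, $\mathcal M^\alpha_{\rm aGIKN}(f,M)$ is dense in $\mathcal M^\alpha_{\rm erg}(f,M)$.*

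These contain the two main theorems of [CD]. What is new is the residuality and, above all, the proof. Both theorems follow from an elementary statement about homeomorphisms of compact metric spaces, Proposition 3.

The only result from smooth dynamics used for Theorem A is the following. It is used in the same form in [CD, Theorem 5.2], and it says nothing about level sets or GIKN measures.

**Theorem 1** (Abdenur–Bonatti–Crovisier [ABC, Theorem 3.5(a)]). *There is a residual set of diffeomorphisms $g\in\mathrm{Diff}^1(M)$ such that, for every nontrivial isolated transitive set $\Lambda$ of $g$, the periodic measures on $\Lambda$ are dense in the invariant measures on $\Lambda$.*

From this point, the proof of Theorem A (Sections 2 and 3) needs no perturbation, cycle, blender or shadowing lemma, and it treats all $\alpha$ at once.

Theorem B (Section 4) uses the Liao–Gan shadowing lemma and the basic property of a blender-horseshoe, as [CD] does. Unlike [CD], we do not quote the GIKN convergence criterion or any theorem on approximating ergodic measures, such as those of [DGS, YZ].

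The use of Baire's theorem follows the tradition of Sigmund [S] and of the periodic approximations of Katok and Stepin [KS]. Reaching a prescribed level by convex combinations appears in [MS]. Combining minimal foliations, blenders and shadowing to produce periodic orbits is an idea from [BZ, YZ, CD].

## 2. Recognizing GIKN measures

In Sections 2 and 3, $f$ is a homeomorphism of a compact metric space. The modulus of continuity of a continuous function $h$ is denoted by $\omega_h$.

Let $O$ be a periodic orbit with $|O|\ge2$. Let $\varepsilon_O$ be one tenth of the least distance between distinct points of $O$. The sets
$$V_O(x)=\{y:\ d(f^iy,f^ix)<\varepsilon_O\ \text{ for } 0\le i<|O|\},\qquad x\in O,$$
are open and pairwise disjoint. For $m\in\mathcal M$ define
$$\theta_O(m)=|O|\,\min_{x\in O}m\big(V_O(x)\big)\in[0,1].$$
This function has three immediate properties.

* **(i)** $\theta_O$ is lower semicontinuous, because the sets $V_O(x)$ are open.
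* **(ii)** $\theta_O\big((1-t)\mu_O+t\nu\big)\ge1-t$ for all $\nu\in\mathcal M$ and $t\in[0,1]$, because $x\in V_O(x)$.
* **(iii)** If $\theta_O(\mu_Q)\ge\rho>0$, then $Q$ is an $(\varepsilon_O,\rho)$-good approximation of $O$.

For (iii), let $r=\min_{x\in O}|Q\cap V_O(x)|$. Choose exactly $r$ points of $Q$ in each $V_O(x)$, and let $\psi$ send them to $x$. The number of chosen points is $r|O|=\theta_O(\mu_Q)|Q|\ge\rho|Q|$.

**Lemma 2.** *Let $m\in\mathcal M$. Suppose there are periodic orbits $O_n$ with $|O_n|\to\infty$ and $\theta_{O_n}(m)\to1$. Then $m$ is an ergodic, nonatomic GIKN measure.*

*Proof.* Write $\pi_n=|O_n|$, $\varepsilon_n=\varepsilon_{O_n}$ and $\theta_n=\theta_{O_n}(m)$. Since $X$ is compact and $\pi_n\to\infty$, we have $\varepsilon_n\to0$. Each of the $\pi_n$ disjoint sets $V_{O_n}(x)$ has measure at least $\theta_n/\pi_n$.

*No atoms.* Any point lies outside at least $\pi_n-1$ of these sets. Its mass is therefore at most $1-\theta_n(1-1/\pi_n)$, which tends to $0$.

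*Convergence and ergodicity.* Let $h$ be continuous. On the union of the sets $V_{O_n}(x)$, which has measure at least $\theta_n$, the Birkhoff average of $h$ of length $\pi_n$ is within $\omega_h(\varepsilon_n)$ of $\int h\,d\mu_{O_n}$. Hence
$$\Big\|\frac1{\pi_n}\sum_{i=0}^{\pi_n-1}h\circ f^i-\int h\,d\mu_{O_n}\Big\|_{L^1(m)}\le\omega_h(\varepsilon_n)+2\|h\|_\infty(1-\theta_n)\longrightarrow0 .$$
Each Birkhoff average has integral $\int h\,dm$, so $\mu_{O_n}\to m$. The same estimate shows that the Birkhoff limit of every continuous function is constant $m$-almost everywhere. So $m$ is ergodic.

*A GIKN subsequence.* Choose $n_1$ with $\theta_{n_1}>1/2$. Suppose $n_k$ has been chosen with $\theta_{n_k}>1-2^{-k}$. Since $\mu_{O_n}\to m$, property (i) gives
$$\theta_{O_{n_k}}(\mu_{O_n})>1-2^{-k}\qquad\text{for all large }n.$$
Let $n_{k+1}>n_k$ be such an $n$, so large that also
$$\pi_{n_{k+1}}>\pi_{n_k},\qquad \varepsilon_{n_{k+1}}\le\varepsilon_{n_k}/2,\qquad \theta_{n_{k+1}}>1-2^{-k-1}.$$
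By (iii), $O_{n_{k+1}}$ is an $(\varepsilon_{n_k},1-2^{-k})$-good approximation of $O_{n_k}$. Thus $(O_{n_k})$ is a GIKN sequence, and its measures converge to $m$. ∎

*Remarks.* The sequence also meets the side conditions imposed in [CD, §2.1]. The $\varepsilon_{n_k}$-balls about the points of $O_{n_k}$ are disjoint, and $\sum_{l\ge k}\varepsilon_{n_l}\le2\varepsilon_{n_k}$ is less than a third of the least distance between those points.

All GIKN measures have zero entropy [KŁ]. Here this also follows at once from Katok's entropy formula [K, Theorem 1.1]: a set of measure at least $\theta_n$ is covered by $\pi_n$ Bowen balls of length $\pi_n$ and radius $\varepsilon_n\to0$.

## 3. Level sets and the proof of Theorem A

Let $\varphi:X\to\mathbb R$ be any continuous function, and put
$$\chi(m)=\int\varphi\,dm,\qquad K_\alpha=\{m\in\overline{\mathcal P}:\chi(m)=\alpha\}.$$
The set $K_\alpha$ is compact and metrizable. Write $[\mu,\nu]=\{(1-t)\mu+t\nu:0\le t\le1\}$.

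**Proposition 3.** *Suppose that $\alpha$ satisfies the following condition.*

> **(S)** *There is $\eta>0$ such that, for every $\mu\in\mathcal P$ with $|\chi(\mu)-\alpha|<\eta$, there is $\nu\in\mathcal M$ with $[\mu,\nu]\subset\overline{\mathcal P}$ and*
> $$\chi(\mu)\le\alpha\le\chi(\nu)-\eta\qquad\text{or}\qquad\chi(\nu)+\eta\le\alpha\le\chi(\mu).$$

*Then the ergodic, nonatomic GIKN measures in $K_\alpha$ form a residual subset of $K_\alpha$.*

*Proof.* By (i), the sets
$$U_n=\{m\in K_\alpha:\ \theta_O(m)>1-1/n\text{ for some periodic orbit }O\text{ with }|O|>n\}$$
are open in $K_\alpha$. Lemma 2 applies to every measure in $\bigcap_nU_n$. By Baire's theorem, it suffices to show that each $U_n$ is dense. Fix $m\in K_\alpha$.

We first claim that $m=\lim_j\mu_{O_j}$ for some periodic orbits with $|O_j|\to\infty$. A limit of periodic measures of bounded period is periodic, so the claim holds for every measure in $\overline{\mathcal P}\setminus\mathcal P$. If $m\in\mathcal P$, then (S) gives $\nu\ne m$ with $[m,\nu]\subset\overline{\mathcal P}$. The interior points of this segment are not ergodic, so the claim holds for them. They accumulate on $m$, so it holds for $m$ too.

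For large $j$, let $\nu_j$ be given by (S) for $\mu_{O_j}$, and put
$$t_j=\frac{\alpha-\chi(\mu_{O_j})}{\chi(\nu_j)-\chi(\mu_{O_j})},\qquad m_j=(1-t_j)\mu_{O_j}+t_j\nu_j .$$
Then $0\le t_j\le|\alpha-\chi(\mu_{O_j})|/\eta\to0$. Hence $m_j\in K_\alpha$ and $m_j\to m$. By (ii), $\theta_{O_j}(m_j)\ge1-t_j$, so $m_j\in U_n$ for all large $j$. ∎

**Corollary 4.** *Suppose that $\overline{\mathcal P}=\mathcal M$ and that $\chi(\nu_-)<\alpha<\chi(\nu_+)$ for some $\nu_\pm\in\mathcal M$. Then the ergodic, nonatomic GIKN measures are residual in the nonempty set $\{m\in\mathcal M:\chi(m)=\alpha\}$.*

*Proof.* Since $\mathcal M$ is convex, (S) holds with $\eta=\min_\pm|\chi(\nu_\pm)-\alpha|$. Take $\nu=\nu_+$ if $\chi(\mu)\le\alpha$, and $\nu=\nu_-$ otherwise. ∎

**Proof of Theorem A.** Let $\mathcal R$ be the residual set of Theorem 1. The homoclinic class $H$ is transitive. It is nontrivial because $I(g,H)\neq\emptyset$. By Theorem 1, Corollary 4 applies to $g|_H$ and $\varphi=\log\|Dg|_{E^c}\|$. ∎

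To obtain the exact wording of [CD], intersect $\mathcal R$ with the standard residual set of diffeomorphisms at which homoclinic classes vary continuously. Let $f$ belong to this intersection, and let $H(p_f)$ be partially hyperbolic and robustly isolated. For all $g$ in a neighborhood $\mathcal U_f$ of $f$, the class $H(p_g)$ is isolated by hypothesis. It is partially hyperbolic because partial hyperbolicity persists on nearby invariant sets [BDV, Appendix B]. So Theorem A applies to $H(p_g)$ for every $g\in\mathcal R\cap\mathcal U_f$.

## 4. Proof of Theorem B

Let $f\in\mathbf{MB}^1(M)$. We must show that $\overline{\mathcal P}$ contains all ergodic measures and that (S) holds. Neither statement depends on the Riemannian metric. Both are unchanged if $(f,\alpha)$ is replaced by $(f^{-1},-\alpha)$, and $f^{-1}$ also belongs to $\mathbf{MB}^1(M)$.

Take an adapted metric [Go] and declare the three bundles orthogonal. Then $f^{-1}$ contracts strong unstable leaves at every step, and $\|Df|_{E^{ss}\oplus E^c}\|=e^{\varphi}$. Write
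$$S_k(x)=\sum_{i=0}^{k-1}\varphi(f^ix),\qquad \mathcal E(x,n)=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}.$$

### 4.1 Two standard facts

**The Liao–Gan shadowing lemma** [Ga, Theorem 1.1]. *For all $\lambda,\varepsilon>0$ there is $\delta>0$ with the following property. If $d(f^ny,y)<\delta$ and $S_k(y)\le-\lambda k$ for $0\le k\le n$, then there is a point $q=f^nq$ with $d(f^kq,f^ky)<\varepsilon$ for $0\le k<n$.*

This is the case of the dominated splitting $(E^{ss}\oplus E^c)\oplus E^{uu}$, where the expansion hypothesis on $E^{uu}$ is automatic. Our metric is only continuous, but smoothing it changes $\lambda$ arbitrarily little.

**Blender-horseshoes** [BD, §3], [DGS, §2]. An unstable blender-horseshoe is a hyperbolic set $\Gamma^+$ on which $E^c$ is uniformly expanded. So there are $N\ge1$ and $\kappa>0$ such that
$$S_N>\kappa N\quad\text{on a neighborhood of }\Gamma^+.\tag{1}$$
In particular, $\chi\ge\kappa$ for all invariant measures on $\Gamma^+$. The basic property of a blender-horseshoe is that its stable set $W^s(\Gamma^+)$ meets every disk "in between". These disks include the strong unstable plaques through the points of some nonempty open set.

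Next, let $Q$ be a periodic orbit with $\chi(\mu_Q)<0$. Its stable manifold is tangent to $E^{ss}\oplus E^c$ at $Q$. By transversality, it also meets the strong unstable plaques through the points of a nonempty open set.

Every strong unstable leaf is dense, so it enters both of these open sets. Therefore
$$\text{every strong unstable leaf meets }W^s(\Gamma^+)\text{ and }W^s(Q).\tag{2}$$

### 4.2 Closing orbit segments

**Lemma 5.** *Let $n_j\to\infty$ and $\mathcal E(x_j,n_j)\to m$. Suppose that, for some $\lambda>0$, one of the following holds uniformly in $0\le k\le n_j$:*
$$S_k(x_j)\le-\lambda k+o(n_j),\tag{3}$$
$$S_{n_j}(x_j)-S_k(x_j)\ge\lambda(n_j-k)-o(n_j).\tag{4}$$
*Then $m\in\overline{\mathcal P}$.*

*Proof.* Condition (4) is condition (3) for $f^{-1}$ and the points $f^{n_j}x_j$. So assume (3).

We first remove the error term by the usual Pliss argument. Let $k=r_j$ maximize $S_k(x_j)+\lambda k/2$ over $0\le k\le n_j$. The maximum is nonnegative, so (3) gives $r_j=o(n_j)$. Deleting the first $r_j$ points of each segment therefore does not change the limit $m$. After this deletion, maximality gives
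$$S_k(x_j)\le-\lambda k/2\qquad(0\le k\le n_j).$$

Fix $\varepsilon>0$. Let $\delta\le\varepsilon$ be given by the shadowing lemma for $\lambda/8$ and $\varepsilon$, and take it so small that $\omega_\varphi(\delta)\le\lambda/4$. By minimality and compactness, all sufficiently large balls in strong unstable leaves are $\delta/2$-dense in $M$. Since $f$ expands these leaves, there is $T$ such that the $f^T$-image of every leaf ball of radius $\delta/2$ is $\delta/2$-dense.

Choose $y_j$ so that $f^{n_j}y_j$ lies in the leaf ball of radius $\delta/2$ about $f^{n_j}x_j$ and $d(f^{n_j+T}y_j,x_j)<\delta/2$. Since $f^{-1}$ contracts the leaves,
$$d(f^ky_j,f^kx_j)<\delta/2\qquad(0\le k\le n_j).$$
It follows that $d(f^{n_j+T}y_j,y_j)<\delta$, and that $S_k(y_j)\le-\lambda k/4$ for $k\le n_j$. As $T$ is fixed and $\varphi$ is bounded, for large $j$ we get $S_k(y_j)\le-\lambda k/8$ for all $k\le n_j+T$.

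The shadowing lemma now gives $q_j=f^{n_j+T}q_j$ with $d(f^kq_j,f^kx_j)<2\varepsilon$ for $0\le k<n_j$. The measures $\mu_j=\mathcal E(q_j,n_j+T)$ are periodic, and for every continuous $h$,
$$\limsup_{j\to\infty}\Big|\int h\,d\mu_j-\int h\,dm\Big|\le\omega_h(2\varepsilon).$$
Since $\varepsilon$ is arbitrary, $m\in\overline{\mathcal P}$. ∎

### 4.3 Segments of measures

**Lemma 6.** *Let $\mu$ be ergodic with $\chi(\mu)\le0$.*

*(a) There is an invariant measure $\nu$ on $\Gamma^+$ with $[\mu,\nu]\subset\overline{\mathcal P}$.*

*(b) If $\chi(\mu)<0$ and $Q$ is a periodic orbit with $\chi(\mu_Q)<0$, then $[\mu,\mu_Q]\subset\overline{\mathcal P}$.*

*Proof.* Put $\Gamma=\Gamma^+$ in case (a) and $\Gamma=Q$ in case (b). Take a point whose backward orbit equidistributes to $\mu$. By (2), its strong unstable leaf contains a point $z\in W^s(\Gamma)$. The backward orbit of $z$ also equidistributes to $\mu$.

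Choose $b_j\to\infty$ such that $\mathcal E(z,b_j)$ converges. The limit $\nu$ is an invariant measure on $\Gamma$. In case (b), $\nu=\mu_Q$.

Fix $t\in(0,1)$ and put
$$a_j=\lfloor b_j(1-t)/t\rfloor,\qquad n_j=a_j+b_j,\qquad x_j=f^{-a_j}z.$$
Then $\mathcal E(x_j,n_j)\to m:=(1-t)\mu+t\nu$. We apply Lemma 5 to these segments. Drop the index $j$, and write $S_k=S_k(x_j)$ and $\beta=\chi(m)$.

Since $\sum_{i=1}^{l}\varphi(f^{-i}z)=l\chi(\mu)+o(l)$, we have, uniformly in $k$,
$$S_k=k\chi(\mu)+o(n)\qquad(0\le k\le a).\tag{5}$$
Also $S_n=n\beta+o(n)$.

*(b)* In the same way, $S_k-S_a=(k-a)\chi(\mu_Q)+o(n)$ for $a\le k\le n$. So (3) holds with $\lambda=\min\{|\chi(\mu)|,|\chi(\mu_Q)|\}$.

*(a)* The forward orbit of $z$ eventually stays in the neighborhood in (1). So there is a constant $C$, independent of $j$, with
$$S_n-S_k\ge\kappa(n-k)-C\qquad(a\le k\le n).\tag{6}$$

Suppose $\beta<0$. Since $\chi(\mu)\le\beta$, (5) gives $S_k\le k\beta+o(n)$ for $k\le a$. For $k\ge a$, (6) gives $S_k\le S_n+C\le k\beta+o(n)$. So (3) holds with $\lambda=-\beta$.

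Suppose $\beta>0$. Since $\chi(\mu)\le0$, (5) gives $S_n-S_k\ge n\beta-o(n)$ for $k\le a$. Together with (6), this gives (4) with $\lambda=\min\{\beta,\kappa\}$.

The equality $\beta=0$ holds for at most one $t$, because $\chi(\nu)>\chi(\mu)$.

In both (a) and (b), Lemma 5 shows that $\overline{\mathcal P}$ contains a dense subset of $[\mu,\nu]$. Being closed, it contains the whole segment. ∎

### 4.4 End of the proof

Lemma 6(a), applied to $f$ and to $f^{-1}$, shows that every ergodic measure lies in $\overline{\mathcal P}$. Hence $\mathcal M^\alpha_{\rm erg}(f,M)\subset K_\alpha$. It remains to check (S), and by symmetry we may assume $\alpha\le0$.

If $\alpha=0$, apply Lemma 6(a) to $f$ when $\chi(\mu)\le0$, and to $f^{-1}$ when $\chi(\mu)>0$. This gives (S), with $\eta$ the smaller of the constants $\kappa$ of the two blender-horseshoes.

If $\alpha<0$, then some ergodic measure has exponent less than $\alpha$, because $\alpha\in I(f,M)$. That measure lies in $\overline{\mathcal P}$, so some periodic orbit $Q$ has $\chi(\mu_Q)<\alpha$. Put
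$$\eta=\min\{|\alpha|,\ \alpha-\chi(\mu_Q)\}.$$
Every $\mu\in\mathcal P$ with $|\chi(\mu)-\alpha|<\eta$ has $\chi(\mu)<0$. Lemma 6(a) provides the required $\nu$ when $\chi(\mu)\le\alpha$, and Lemma 6(b) provides it when $\chi(\mu)>\alpha$.

Thus (S) holds for every $\alpha\in I(f,M)$. Proposition 3, applied to the original map and metric, proves Theorem B. ∎
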